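\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathsf B}
\newcommand{\Av}{\operatorname{Av}_k}
\newcommand{\BK}{\operatorname{BK}}
\newcommand{\emp}{\mathfrak m^n}
\newcommand{\ra}{\rightsquigarrow}
\newcommand{\av}[1]{[\![#1]\!]}

\title[Hydrodynamic limits for interacting RWRE]{Hydrodynamic limits for interacting, sub-ballistic random walks in a common random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

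\begin{document}

\begin{abstract}
We study random walks that share an environment with traps and interact: a site holding $k$ particles emits one at rate $k^\alpha$. The walks are independent when $\alpha=1$, and $\alpha=\infty$ is Spitzer's long-range exclusion. The environment is a supercritical percolation cluster in $\Z^d$, $d\ge2$, with a bias along an axis, or a transient i.i.d.\ environment on $\Z$. Suppose that a single walk covers a distance $t^{\gamma+o(1)}$ in time $t$, with $\gamma<1$. We show that the system has a transition at $\alpha\gamma=1$. For $\alpha\gamma>1$ it is ballistic, and its quenched hydrodynamic limit is the entropy solution of a conservation law with an explicit, strictly positive flux. In particular, long-range exclusion on the percolation cluster is ballistic at every bias. For $\alpha\gamma<1$ the system needs time $n^{1+1/\gamma-\alpha+o(1)}$ to travel a distance $n$. On $\Z$ we identify the limit in this phase as a nonlinear equation driven by an $\alpha\gamma$-stable subordinator. The results on the percolation cluster rest on a construction of the $\sigma$-finite invariant measure for the environment seen from the biased walk.
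\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}

The traps of a random environment can reduce the speed of a transient walk to zero. On $\Z$ this was discovered by Solomon \cite{So} and quantified by Kesten, Kozlov and Spitzer \cite{KKS}. For the biased walk on a supercritical percolation cluster it was predicted by Barma and Dhar \cite{BD}, proved in \cite{BGP,Sz}, and made sharp by Fribergh and Hammond \cite{FH}. Each model has an exponent $\gamma$ such that traps with holding time $\tau$ have density about $\tau^{-\gamma}$. The speed vanishes when $\gamma<1$. Jara and Peterson \cite{JP} found the hydrodynamic limit of \emph{independent} walks of this kind on $\Z$. It is a linear equation $\partial_tu=-du/d\sigma$ in which the environment survives as a stable subordinator $\sigma$.

Physicists have argued since Ramaswamy and Barma \cite{RB} that repulsion between the walkers should change this picture, because a trap that has filled up stops trapping; see also \cite{TB,MB}. We determine how much repulsion is needed for zero-range interactions, in every dimension, and we describe the system on both sides of the threshold.

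The threshold is easy to guess. If a site with $k$ particles emits at rate $k^\alpha$, then a trap with holding time $\tau$ retains about $(\vp\tau)^{1/\alpha}$ particles out of a steady flux $\vp$. The total density is finite when $1/\alpha<\gamma$, and then the traps saturate and let the remaining particles pass. When $1/\alpha>\gamma$, a cloud of density one and diameter $n$ falls into the traps with $\tau\approx n^{1/\gamma}$. Each receives about $n$ particles and releases them at rate $n^\alpha/\tau$, which takes time $n^{1+1/\gamma-\alpha}$. For constant rates on $\Z$, formally $\alpha=0$, this agrees with the physical analysis in \cite{JSI}.

The earlier hydrodynamic limits for asymmetric interacting systems with disorder that we know of are of a different kind. The papers \cite{BFL,BMRS} treat zero-range processes with random site rates and a homogeneous jump kernel. The paper \cite{BGRS} treats bounded attractive systems on $\Z$, with an implicit flux that can vanish. Randomly oriented graphs are studied in \cite{BM}, and a smoothed Sinai environment in \cite{LPSX}. We know of no earlier hydrodynamic limit for interacting biased walks on a percolation cluster, or on the sub-ballistic scale in the environment of \cite{KKS}.

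\subsection{The environments and the interaction}

An environment $\w$ determines a set $V\subset\Z^d$ and a nearest-neighbour kernel $p$ on $V$. We write $P_\w^x$ for the law of the walk $(X_j)$ started at $x$, $P_\w$ for the quenched law of a particle system, and $\P$ for averaged laws. Let $\ell(x)=x\cdot e_1$. We always make one of the following two assumptions.

\begin{asm}\label{perc}
Let $d\ge2$ and $\lambda>0$. The environment is Bernoulli bond percolation on $\Z^d$ with parameter $\mathsf q\in(p_c,1)$, and $V$ is the infinite cluster. An open edge $\{x,y\}$ has conductance $\mathsf c(x,y)=e^{\lambda\ell(x+y)}$, and $p(x,y)=\mathsf c(x,y)/\mathsf c(x)$, where $\mathsf c(x)=\sum_y\mathsf c(x,y)$.
\end{asm}

For $0\in V$, let $\BK$ be the least $h\ge0$ such that $0$ is joined to infinity by an open path in $\{\ell\ge-h\}$. By \cite[Proposition 1.1]{FH} there is $\gamma\in(0,\infty)$, inversely proportional to $\lambda$, such that
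\begin{equation}\label{gamma}
\P(0\in V,\ \BK>h)=e^{-2\lambda\gamma h+o(h)}.
\end{equation}
The speed of the walk is positive for $\gamma>1$ and zero for $\gamma<1$ \cite{FH}.

\begin{asm}\label{oned}
Let $d=1$, $V=\Z$ and $p(x,x+1)=1-p(x,x-1)=\w_x$, with $\w_x\in(0,1)$ i.i.d. Put $\varrho_x=(1-\w_x)/\w_x$. The law of $\log\varrho_0$ is non-lattice with negative mean, and for some $\gamma>0$ we have $\E\varrho_0^\gamma=1$ and $\E\varrho_0^\gamma\log^+\varrho_0<\infty$.
\end{asm}

In this case $\gamma$ is the exponent usually called $\kappa$. Let $G$ be the Green function of the walk, and put
\begin{equation}\label{pi1}
W_x=\sum_{j\ge x}\varrho_x\cdots\varrho_j,\qquad \pi(x)=\frac{1+W_{x+1}}{\w_x}=1+W_x+W_{x+1}.
\end{equation}
Then $\pi(x)=G(x,x)$ and $\pi p=\pi$; see \cite{Pet,JP}. By Kesten's theorem \cite{K73}, $\P(W_0>t)\sim Ct^{-\gamma}$.

Now fix $\alpha\in(0,\infty]$. For $\alpha<\infty$ let $g(k)=k^\alpha$. A particle leaves $x$ at rate $g(\eta(x))$ and makes one step of the walk. For $\alpha=\infty$ each site holds at most one particle, and $g(0)=0$, $g(1)=1$. A particle leaves its site at rate one and follows the walk instantaneously until it reaches a vacant site, possibly the one it left. This is long-range exclusion \cite{Sp,Li80}, called the drop-push process in \cite{TB}. We say that a site \emph{has room} if $\alpha<\infty$ or if it is vacant, and we read $1/\infty=0$. Our theorems concern finite systems, for which these rules define a Markov process $\eta_t$.

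For $z\ge0$ let $\theta_z(k)$ be the probability measure proportional to $z^k/(k!)^\alpha$, supported on $\{0,1\}$ if $\alpha=\infty$. Let $R(z)$ be its mean.

\subsection{Hydrodynamic limits for systems of interacting walks}

Our first result supplies the analogue of \eqref{pi1} on the percolation cluster. The reversible measure $\mathsf c(x)$ cannot play this role, since it grows exponentially in the direction $e_1$.

\begin{thm}\label{th:pi}
Under Assumption \ref{perc} there is a stationary field $\pi$, positive on $V$ and zero elsewhere, with $\pi p=\pi$. It is unique up to a constant factor. Moreover,
\[
\E\,\pi(0)^s<\infty\quad\text{for }0<s<\min(\gamma,2),\qquad \P(\pi(0)>t)\ge t^{-\gamma-o(1)}.
\]
\end{thm}

Thus $\pi(0)\,\P(d\w)$ is invariant for the environment seen from the walk. It is finite for $\gamma>1$ and infinite for $\gamma<1$. For uniformly elliptic i.i.d.\ environments satisfying a ballisticity condition, equivalent invariant measures were constructed in \cite{BS,BCR,Per}.

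We normalize $\pi$ to carry unit flux, in the sense of (H1) in Section \ref{sec:couple}, and define
\[
\bar\rho(\vp)=\E R(\vp\pi(0)),\qquad \Phi=\bar\rho^{\,-1}.
\]
If $\E\pi(0)^{1/\alpha}<\infty$, then $\Phi$ is an increasing bijection from $[0,\rho_*)$ to $[0,\infty)$. Here $\rho_*=\infty$ for $\alpha<\infty$, and $\rho_*=\P(0\in V)$ for $\alpha=\infty$.

Write $\B_r=[-r,r]^d$, let $\Av\eta(x)$ be the average of $\eta$ over the lattice points of $x+\B_k$, and put $\emp(\eta)=n^{-d}\sum_x\eta(x)\delta_{x/n}$. Let $\rho_0\ge0$ be Riemann integrable with compact support and $\sup\rho_0<\rho_*$. We say that the configurations $\eta_0^n$ \emph{have profile $\rho_0$} if they are supported in $\B_{Ln}$ for some fixed $L$ and
\begin{equation}\label{profile}
\lim_{k\to\infty}\limsup_{n\to\infty}\ n^{-d}\sum_xE_\w\big|\Av\eta_0^n(x)-\rho_0(x/n)\big|=0 .
\end{equation}
The configurations may be deterministic and need not be close to equilibrium.

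\begin{thm}[The ballistic phase]\label{th:euler}
Let $\alpha\in(1/\gamma,\infty]$. Suppose that Assumption \ref{oned} holds, or that Assumption \ref{perc} holds and $\alpha>1/2$. Then the following is true for almost every $\w$. Whenever $\eta_0^n$ has profile $\rho_0$, for every $t>0$,
\[
\emp(\eta_{nt}^n)\longrightarrow\rho(t,x)\,dx\quad\text{weakly, in $P_\w$-probability},
\]
where $\rho$ is the entropy solution of
\begin{equation}\label{pde}
\partial_t\rho+\partial_{x_1}\Phi(\rho)=0,\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
The flux $\Phi$ is $C^1$, and it is strictly positive on $(0,\rho_*)$. If $\gamma<1$, then $\Phi(\rho)=\rho^{1/\gamma+o(1)}$ as $\rho\downarrow0$.
\end{thm}

The condition $\alpha>1/2$ is automatic for $\gamma\le2$, and so throughout the zero-speed phase. The value $\alpha=\infty$ is allowed at every bias. The trapping of a single walk remains visible in the limit only through the degeneracy of $\Phi$ at zero density.

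The next two theorems show that the threshold is sharp.

\begin{thm}[The trapped phase, $d\ge2$]\label{th:slow}
Let Assumption \ref{perc} hold with $\gamma<1$. Let $\alpha<1/\gamma$ and
\[
\mathsf z=1+1/\gamma-\alpha>1 .
\]
Suppose that $\eta_0^n$ is supported in $V\cap\B_{Ln}$ and has at most $L$ particles per site. Then, for every $\e>0$ and $f\in C_c(\R^d)$,
\[
\E\big|\langle f,\emp(\eta^n_{n^{\mathsf z-\e}})\rangle-\langle f,\emp(\eta_0^n)\rangle\big|\to0,
\qquad
\E\big|\langle f,\emp(\eta^n_{n^{\mathsf z+\e}})\rangle\big|\to0 .
\]
\end{thm}

In one dimension we obtain the limit itself. Let $\sigma=\sum_ky_k\delta_{x_k}$ be a Radon measure on $\R$ with a dense set of atoms. We consider the equation
\begin{equation}\label{trap0}
\partial_t\big(u^{1/\alpha}\big)=-\frac{du}{d\sigma}
\end{equation}
for the mass $\mu_t=u(t,\cdot)^{1/\alpha}\sigma$. Its precise meaning is that $\mu_t=\sum_km_k(t)\delta_{x_k}$ and
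\begin{equation}\label{trap}
\mu_t((-\infty,x_k])=\mu_0((-\infty,x_k])-\int_0^tu_k(s)\,ds,\qquad u_k=(m_k/y_k)^\alpha,
\end{equation}
for all $k$ and $t$. Appendix \ref{app:eq} shows that \eqref{trap} has a unique solution $S_t\mu_0$ with bounded $u$ when $\mu_0$ has compact support and $\mu_0\le C\sigma$. It also shows that $S_t$ extends by continuity to non-atomic initial measures.

\begin{thm}[The trapped phase, $d=1$]\label{th:one}
Let Assumption \ref{oned} hold and let $\alpha<1/\gamma$. Take any sequence $N=N_n\ge n$, and put $t_n=N^{1-\alpha}n^{1/\gamma}$, $\vp_n=N/t_n$ and
\[
\mu_t^n=\frac1N\sum_x\eta^n_{t\,t_n}(x)\delta_{x/n},\qquad
\sigma_n=n^{-1/(\alpha\gamma)}\sum_x\pi(x)^{1/\alpha}\delta_{x/n}.
\]
Then $\sigma_n$ converges in law to the increment measure $\sigma$ of a two-sided $\alpha\gamma$-stable subordinator. Assume one of the following.
\begin{enumerate}
\item[(i)] The configurations $\eta_0^n$ are deterministic and supported in $\B_{Ln}$, and $\mu_0^n$ converges weakly to a non-atomic measure $\mu_0$.
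\item[(ii)] Given $\w$, the $\eta_0^n(x)$ are independent with laws $\theta_{\vp_nu_0(x/n)\pi(x)}$, where $0\le u_0\in C_c(\R)$. In this case put $\mu_0=u_0^{1/\alpha}\sigma$.
\end{enumerate}
Then, for all $s_1,\dots,s_r\ge0$, under the averaged law and in the vague topology,
\[
(\sigma_n,\mu^n_{s_1},\dots,\mu^n_{s_r})\Longrightarrow(\sigma,S_{s_1}\mu_0,\dots,S_{s_r}\mu_0).
\]
\end{thm}

\begin{rem}
For $N=n$ the time scale is $n^{\mathsf z}$, as in Theorem \ref{th:slow}. If $\alpha<1$ and $1<\gamma<1/\alpha$, the system is sub-ballistic although a single walk is ballistic. Case (ii) with $\alpha=1$ and $N=n^{1/\gamma}$ is the setting of \cite{JP}, here in continuous time and without integration in $t$.
\end{rem}

\begin{rem}
We do not treat the critical case $\alpha\gamma=1$, or a bias that is not along an axis. In the trapped phase for $d\ge2$ we obtain only the exponent; lattice effects are expected to prevent a scaling limit there, even for one walk \cite{FH}. Our methods do not apply to \emph{simple} exclusion, the model of \cite{RB}, in which a jump to an occupied site is cancelled.
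\end{rem}

The proofs use two couplings, described in Section \ref{sec:couple}. The basic coupling gives entropy inequalities, following Rezakhanlou \cite{Rez}. The microscopic flux has infinite mean when $\gamma<1$, so in Section \ref{sec:euler} we measure it along the walk induced on the sites where $\pi$ is bounded. The second coupling shows that a system which is ahead of another stays ahead. It removes any need for initial local equilibrium.

Theorem \ref{th:pi} is proved in Section \ref{sec:perc}. As in \cite{BS,BZ,Per}, one must control the meetings of two walks in the same environment. We bound the chance of a first meeting and the number of later meetings by reciprocal quantities, so that the product is bounded in every dimension without computing either factor. Theorems \ref{th:slow} and \ref{th:one} are proved in Sections \ref{sec:slow} and \ref{sec:one}.

\subsection{Notation and conventions}

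The constants $c,C$ may change from line to line, and $|x|$ is the supremum norm. We write $\langle f,\mu\rangle=\int f\,d\mu$, $H_k=\{x:\ell(x)=k\}$, $T_B=\inf\{j\ge0:X_j\in B\}$ and $T_B^+=\inf\{j\ge1:X_j\in B\}$. We abbreviate $T_k=T_{H_k}$ and $p_B(x,y)=P_\w^x(X_{T_B^+}=y)$.

A field or kernel is \emph{stationary} if it commutes with the shifts of the environment. By \emph{mass transport} we mean the identity $\E\sum_ym(0,y)=\E\sum_ym(y,0)$ for stationary $m\ge0$. If this mean is finite, the ergodic theorem and dominated convergence give, almost surely,
\begin{equation}\label{MT}
\sum_{x,y:\ x\text{ or }y\in\B_{Ln}}m(x,y)\Big(1\wedge\frac{|x-y|}n\Big)=o(n^d).
\end{equation}

\section{Two couplings of systems of interacting walks}\label{sec:couple}

This section and the next apply to any stationary ergodic environment in which $V$ is infinite, $p$ is an irreducible nearest-neighbour kernel on $V$ with symmetric support, and the following two conditions hold.
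\begin{enumerate}
\item[(H1)] There is a stationary field $\pi$, positive exactly on $V$, with $\pi p=\pi$. For some $M_0$ the set $A=\{x\in V:\pi(x)\le M_0\}$ is nonempty, and the walk from any site of $A$ returns to $A$ almost surely. Moreover, with $D(x)=\one_A(x)\sum_yp_A(x,y)(y-x)$,
\[
\E\Big[\one_A(0)\pi(0)\sum_yp_A(0,y)|y|\Big]<\infty,\qquad\E[\pi(0)D(0)]=e_1 .
\]
\item[(H2)] Let $X_j^*=\max_{i\le j}\ell(X_i-X_0)$. From any site of $V$, almost surely, $X_j^*\to\infty$ and $X_j/X_j^*\to e_1$.
\end{enumerate}
These conditions are verified in Section \ref{sec:H} and Appendix \ref{app:env}. By mass transport, the reversed chain $\check p(x,y)=\pi(y)p(y,x)/\pi(x)$ also returns to $A$ almost surely. By irreducibility, both chains visit infinitely many distinct sites of $A$.

\begin{lem}\label{lem:R}
We have $R(z)\asymp z$ for $z\le1$ and $R(z)\asymp z^{1/\alpha}$ for $z\ge1$. For $\alpha<\infty$ and $z\ge1$,
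\[
\sum_k\theta_z(k)(k-z^{1/\alpha})^2\le Cz^{1/\alpha}.
\]
If $\E\pi(0)^{1/\alpha}<\infty$, then $\Phi\in C^1([0,\rho_*))$.
\end{lem}

\begin{proof}
For $\alpha=\infty$ we have $R(z)=z/(1+z)$. Otherwise put $m=z^{1/\alpha}$, so that $\theta_z(k+1)/\theta_z(k)=(m/(k+1))^\alpha$. For $m\ge1$, beyond distance $\sqrt m$ from $m$, each further step away from $m$ multiplies the weight by at most $1-cm^{-1/2}$. This gives the moment bound and the order of $R$.

In all cases $zR'(z)$ is the variance of $\theta_z$, so $0<zR'(z)\le CR(z)$. Hence $\bar\rho$ is $C^1$ on $(0,\infty)$, with $\bar\rho'(\vp)=\E[\pi(0)R'(\vp\pi(0))]>0$. As $\vp\downarrow0$ this tends to $\E\pi(0)\in(0,\infty]$, by dominated convergence if the mean is finite and by Fatou's lemma otherwise.
\end{proof}

\subsection{The basic coupling}

Let events $e=(x,u,w)$ arrive as a Poisson process in time. Their intensity $de$ is counting measure in $x\in V$, Lebesgue measure in $u\ge0$, and $P_\w^x(dw)$ in the path $w$. If $u\le g(\eta(x))$, the event removes a particle from $x$ and puts it at the first $w_j$, $j\ge1$, that then has room. Let $L(\eta,e)$ be this $j$, and let $L(\eta,e)=0$ if $u>g(\eta(x))$.

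We also use \emph{open} systems in a finite set $\Lambda\subset V$. A particle that leaves $\Lambda$ stops and is deleted. In the open system with \emph{reservoir} $\vp\ge0$, an event at $x\notin\Lambda$ with $u\le\vp\pi(x)$ sends a new particle along $w$ by the same rule.

Drive two systems $\eta,\xi$ by the same events. An event changes $\eta-\xi$ by
\[
\delta_{w_{L(\eta,e)}}-\delta_{w_{L(\xi,e)}},
\]
where $\delta_x=0$ for $x\notin\Lambda$. Suppose that the reservoir of $\eta$ is at most that of $\xi$. If $L(\eta,e)>L(\xi,e)$, then $w_{L(\xi,e)}\in\Lambda$ and $\eta>\xi$ at this site. If $L(\eta,e)<L(\xi,e)$, then either $w_{L(\eta,e)}\notin\Lambda$ or $\eta<\xi$ there. It follows that $\sum_x(\eta-\xi)^+(x)$ never increases. In particular the order $\eta\le\xi$ is preserved, and $\|\eta-\xi\|_1$ is nonincreasing for two systems without reservoirs.

Let $N_z(\eta,e)=\#\{j<L(\eta,e):w_j=z\}$, and define
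\[
r_z(\eta)=\int N_z(\eta,e)\,de,\qquad r_z^+(\eta,\xi)=\int\big(N_z(\eta,e)-N_z(\xi,e)\big)^+de .
\]
Thus $r_z(\eta)$ is the rate of steps from $z$, which equals $g(\eta(z))$ when $\alpha<\infty$.

Let $F\ge0$ be bounded on $V$, and let $\eta$ have no reservoir. An event changes $\langle F,(\eta-\xi)^+\rangle$ by at most $\sum_{L(\xi,e)\le j<L(\eta,e)}(F(w_{j+1})-F(w_j))$. Both values of $L$ are stopping times for $w$, so the generator $\mathcal L$ of the coupling satisfies
\begin{equation}\label{kato}
\mathcal L\langle F,(\eta-\xi)^+\rangle\le\sum_{z\in\Lambda}(pF-F)(z)\,r_z^+(\eta,\xi).
\end{equation}
For the empty system $\xi=0$ this is an equality, apart from the weight of deleted particles.

Let $\hat r_z^j(\xi)$ be the part of $r_z(\xi)$ due to moves whose path leaves $z+\B_j$ or starts outside it. The product form in the next lemma goes back to Jackson \cite{Ja}; see \cite{TB} for $\alpha=\infty$.

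\begin{lem}\label{lem:stat}
The measure $\bigotimes_{x\in\Lambda}\theta_{\vp\pi(x)}$ is stationary for the open system with reservoir $\vp$. Under this measure, for $z\in\Lambda$,
\[
E_\w r_z(\xi)=\vp\pi(z),\qquad E_\w\hat r_z^j(\xi)\le\vp\pi(z)\e_j(z).
\]
Here $\e_j\le2$ is a stationary field that does not depend on $\Lambda$ and decreases to $0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Let $S=S(\xi)$ consist of $V\setminus\Lambda$ and the sites with room. For $x\in\Lambda$ and any function $K$,
\[
E_\w[g(\xi(x))K(\xi-\delta_x)]=\vp\pi(x)E_\w[\one_S(x)K(\xi)].
\]
Therefore
\[
E_\w\mathcal LK=\vp\,E_\w\sum_{x,y\in S}\pi(x)p_S(x,y)\big(K(\xi+\delta_y)-K(\xi+\delta_x)\big).
\]
This vanishes because $V\setminus S$ is finite, so that $\pi$ restricted to $S$ is invariant for $p_S$.

The same identity expresses $E_\w r_z$ as $\vp$ times the mean of $\sum_{x\in S}\pi(x)E_\w^x\#\{i<T_S^+:X_i=z\}$. Reverse the part of the path before the visit to $z$. The sum becomes $\pi(z)$ times the law of two independent paths from $z$: a $\check p$-path run until $T_S$, and a $p$-path run until $T_S^+$. This gives the first formula.

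If $\alpha<\infty$, then $\hat r_z^j=0$ for $j\ge1$. If $\alpha=\infty$, a move counts in $\hat r_z^j$ only if one of the two paths finds no room in $z+\B_j$, except possibly at $z$, before leaving that box. Each new site $y$ lacks room with probability at most $\vp\pi(y)/(1+\vp\pi(y))$, independently. The resulting bound tends to $0$, since both chains visit infinitely many sites of $A$.
\end{proof}

\subsection{The stack coupling}

A \emph{stepping sequence} is an adapted sequence of finite configurations with the following rule. At each stage one either does nothing, or chooses an occupied site $x$ on the basis of the past and moves one particle to a site with conditional law $p(x,\cdot)$. We write $\eta\ra\eta'\ra\eta''$ if these configurations occur in this order, at finite stopping times, in one stepping sequence. The particles can then be labelled so that each follows an initial segment of its own walk. Given the initial configuration, these walks are independent. For example, $\eta_0\ra\eta_t$.

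\begin{lem}\label{lem:stack}
Suppose that $\eta_0\ra\zeta_0$, and that both have at most one particle per site if $\alpha=\infty$. Let $t\le t'$. The systems started from $\eta_0$ and $\zeta_0$ can be coupled so that $\eta_0\ra\eta_t\ra\zeta_{t'}$.
\end{lem}

\begin{proof}
We use the stacks of Diaconis and Fulton \cite{DF}. Place at each site $x$ an i.i.d.\ sequence of instructions with law $p(x,\cdot)$, and let the $i$-th step from $x$ follow the $i$-th instruction. The sequence leading to $\zeta_0$ can be realized in this way. A configuration reached from $\eta_0$ is determined by the numbers $h(x)$ of instructions used. If $\eta,\zeta$ correspond to $h,h'$, then
\begin{equation}\label{mono}
h\le h'\ \text{ and }\ h(x)=h'(x)\quad\Longrightarrow\quad\eta(x)\le\zeta(x).
\end{equation}

Drive both systems by the same Poisson marks $(x,u)$. A mark with $u\le g(\eta(x))$ triggers a step from $x$. When $\alpha=\infty$, this is followed by steps from the doubly occupied site for as long as there is one. Let $h_t,h_t'$ count the instructions used by the two systems, including those used to reach $\zeta_0$.

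We claim that $h_t\le h_t'$ for all $t$. At each mark, update $\zeta$ first. If $h(x)=h'(x)$ beforehand and $\eta$ accepts the mark, then so does $\zeta$, by \eqref{mono}. A subsequent step of $\eta$ from a doubly occupied site $y$ can occur only when $h(y)<h'(y)$, again by \eqref{mono}. This proves the claim.

Finally, run $\eta$ up to time $t$. Then replay the whole history of $\zeta$ up to time $t'$, executing only those instructions that $\eta$ has not used. If the replay has reached the counts $h'$, the current counts are $h_t\vee h'$. Whenever the replay executes an instruction at $x$, we have $(h_t\vee h')(x)=h'(x)$, so $x$ is occupied by \eqref{mono}. That instruction has not been read before. This is therefore a stepping sequence, and it ends at $\zeta_{t'}$.
\end{proof}

Condition \eqref{profile} implies the uniform integrability
\begin{equation}\label{UI}
\lim_{M\to\infty}\limsup_n\ n^{-d}\sum_xE_\w[\eta_0^n(x);\ \eta_0^n(x)>M]=0,
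\end{equation}
since a very large occupation number makes all nearby block averages exceed $2\sup\rho_0$. By \eqref{UI}, (H2) and the ergodic theorem, for each $\e>0$ all but an expected number $o(n^d)$ of particles have walks satisfying
\begin{equation}\label{straight}
|X_j-X_0-X_j^*e_1|\le\e(n+X_j^*)\qquad\text{for all }j .
\end{equation}
This has the following consequence. Suppose that $\eta_0^n\ra\eta^n\ra\zeta^n$ and that the measures $\emp(\zeta^n)$ are tight in probability. Then so are the $\emp(\eta^n)$, and
\begin{equation}\label{ahead}
\langle f,\emp(\eta^n)\rangle\le\langle f,\emp(\zeta^n)\rangle+o(1)\quad\text{in probability}
\end{equation}
for every bounded Lipschitz $f$ that is nondecreasing in the direction $e_1$.

\section{Proof of the hydrodynamic limit in the ballistic phase}\label{sec:euler}

\begin{thm}\label{th:gen}
If \textup{(H1)} and \textup{(H2)} hold and $\E\pi(0)^{1/\alpha}<\infty$, then the convergence in Theorem \ref{th:euler} holds for almost every $\w$.
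\end{thm}

We fix $\w$ outside the null sets of the ergodic theorem for countably many stationary fields. These null sets do not depend on the initial data.

\subsection{Locally stationary initial configurations}

Put $\vp_0=\Phi(\rho_0)$ and choose a rational $\bar\vp>\sup\vp_0$. In this subsection the $\eta_0^n(x)$ are independent with laws $\theta_{\vp_0(x/n)\pi(x)}$. These configurations have profile $\rho_0$.

Choose a finite set $\Lambda_n\supset V\cap\B_{n^2}$ so large that the expected number of particles leaving it by time $n^2$ is at most $1/n$. We may then treat $\eta$ as an open system without reservoir. For $c\in[0,\bar\vp]$ let $\xi^c$ be the stationary open system with reservoir $c$, and write $\bar\xi=\xi^{\bar\vp}$. Couple all initial states through common quantiles, and use the basic coupling afterwards. Then $\xi^c$ increases with $c$, and $\eta\le\bar\xi$ at all times.

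For a nonnegative array $Y$, and with $L$ arbitrary, write
\[
\av Y=\limsup_n\ n^{-d-1}\int_0^{Ln}\sum_{x\in\B_{Ln}}E_\w Y_t(x)\,dt .
\]
The next lemma is a version of Liggett's ordering argument \cite{Li76}.

\begin{lem}\label{lem:order}
Fix $c$, and let $J(x,y)$ be the indicator that $\eta(x)>\xi^c(x)$ and $\eta(y)<\xi^c(y)$. Then $\av{\sum_{|y-x|\le k}J(x,y)}=0$ for every $k$.
\end{lem}

\begin{proof}
First note that
\begin{equation}\label{rUI}
\lim_{M'\to\infty}\av{r_x(\bar\xi)\,\one\{r_x(\bar\xi)>M',\ \pi(x)\le M\}}=0\qquad\text{for every }M .
\end{equation}
Indeed, the contribution of $\hat r_x^j$ is small for large $j$, by Lemma \ref{lem:stat}. The remainder $r_x-\hat r_x^j$ is a local function of $\bar\xi$ with mean at most $\bar\vp M$, so the ergodic theorem applies to its tails.

Since $V$ is connected, the sites $x\in V$ having a site of $V\cap(x+\B_k)$ at graph distance more than $j$ have small density for large $j$. It is therefore enough to prove the claim for pairs at graph distance $j$. We use induction on $j$, the case $j=0$ being trivial.

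We may assume that $\bar\xi(x)\le M$, that $\pi\le M$ on $x+\B_{j+1}$, and that all positive transition probabilities in this box are at least $1/M$. The excluded cases have a small average when $M$ is large. Suppose that $J(x,y)=1$, and follow a fixed geodesic from $x$ to $y$. Let $x'$ be the first site after $x$ at which $\eta$ has room. It exists because $\eta$ has room at $y$. At a rate at least $c(M,j)>0$, an event moves a particle of $\eta$ from $x$ to $x'$ and does not act on $\xi^c$.

If $\eta(x')<\xi^c(x')$, this move lowers $\sum(\eta-\xi^c)^+$ by one. The expected total number of such moves is $O(n^d)$, so this case contributes nothing to the average.

Otherwise $J(x',y)=1$ after the move, and $(x',y)$ is a closer pair. Times at which already $J(x',y)=1$ contribute nothing, by induction. The number of upward jumps of $J(x',y)$ exceeds the number of its downward jumps by at most one. The rate of downward jumps is at most $J(x',y)\sum_zr_z(\bar\xi)$, summed over the sites $z$ equal or adjacent to $x'$ or $y$. This has average zero, by induction and \eqref{rUI}.
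\end{proof}

\begin{prop}\label{prop:ls}
For these initial data, every subsequence has a further subsequence along which $\emp(\eta^n_{nt})\to\rho(t,x)\,dx$ weakly, in probability, for almost every $t$.
\end{prop}

\begin{proof}
\emph{Step 1: a local fugacity.} Take a grid $0=c_0<\dots<c_m=\bar\vp$ of rational numbers, with $c_{i+1}-c_i$ and $\bar\rho(c_{i+1})-\bar\rho(c_i)$ at most $\delta$. Call $(t,x)$ \emph{good} if $\eta_t$ is ordered with each $\xi_t^{c_i}$ on $x+\B_{2k}$. At a good point let $u_n(t,x)$ be the largest $c_i$ with $\xi_t^{c_i}\le\eta_t$ on this box. Then
\[
\xi^{c_i}\le\eta\le\xi^{c_{i+1}}\quad\text{on }x+\B_{2k},
\]
with $c_{m+1}=c_m$. Put $u_n=0$ at the other points. They have average zero by Lemma \ref{lem:order}.

Consider a good point and $z\in x+\B_k$. For events whose move in $\bar\xi$ stays in $z+\B_k$, the number $N_z(\eta,e)$ lies between $N_z(\xi^{c_i},e)$ and $N_z(\xi^{c_{i+1}},e)$. Hence, for $c$ in the grid,
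\[
\big|r_z^+(\eta,\xi^c)-\big(r_z(\xi^{c_i\vee c})-r_z(\xi^c)\big)\big|\le r_z(\xi^{c_{i+1}})-r_z(\xi^{c_i})+\hat r_z^k(\bar\xi).
\]
As $k\to\infty$, the block averages of $\xi^c(z)$, $D(z)r_z(\xi^c)$ and $|D(z)|r_z(\xi^c)$ converge in the seminorm $\av{|\cdot|}$ to $\bar\rho(c)$, $ce_1$ and $c\,\E[\pi(0)|D(0)|]$. This follows from the ergodic theorem for the pair $(\w,\xi^c)$, once Lemma \ref{lem:stat} has been used to replace $r_z$ by a local function. The same lemma shows that $|D|\hat r^k$ has a vanishing average as $k\to\infty$. We conclude that
\begin{multline}\label{oneblock}
\limsup_{k\to\infty}\Big(\av{\,\big|\Av(\eta-\xi^c)^+-(\bar\rho(u_n)-\bar\rho(c))^+\big|\,}\\
+\av{\,\big|\Av\big(Dr^+(\eta,\xi^c)\big)-(u_n-c)^+e_1\big|\,}\Big)\le C\delta .
\end{multline}

\emph{Step 2: entropy inequalities.} Let $0\le f\in C_c^2([0,\infty)\times\R^d)$, and apply \eqref{kato} to
\[
F(t,x)=E_\w^xf(t/n,X_{T_A}/n).
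\]
Off $A$ we have $pF=F$. On $A$ we have
\[
(pF-F)(t,z)=\sum_yp_A(z,y)\big(f(t/n,y/n)-f(t/n,z/n)\big).
\]
Taylor's formula and \eqref{MT}, with $m(z,y)=\one_A(z)\pi(z)p_A(z,y)|y-z|$, give
\[
\sup_t\sum_z\pi(z)\big|(pF-F)(t,z)-n^{-1}D(z)\cdot\nabla f(t/n,z/n)\big|=o(n^{d-1}).
\]
Since $E_\w r_z^+\le\bar\vp\pi(z)$, this controls the error in the flux term. In the terms with $F$ and $\partial_tF$ we may replace $X_{T_A}$ by $x$. This follows from \eqref{MT} with $m(x,y)=R(\bar\vp\pi(x))P_\w^x(X_{T_A}=y)$.

Now take expectations in \eqref{kato}, integrate in time, divide by $n^d$, and pass to block averages. Regard the quenched law of $\bar\rho(u_n(nt,\lfloor nx\rfloor))$ as a Young measure. Let $\nu_{t,x}$ be any weak-$*$ limit as $n\to\infty$, then $k\to\infty$, and then $\delta\to0$ along nested grids. By \eqref{oneblock}, for a dense set of levels $a=\bar\rho(c)$, and hence for all $a\ge0$,
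\begin{multline*}
\iiint\big[(b-a)^+\partial_tf+(\Phi(b)-\Phi(a))^+\partial_{x_1}f\big]\,\nu_{t,x}(db)\,dx\,dt\\
+\int(\rho_0(x)-a)^+f(0,x)\,dx\ge0 .
\end{multline*}
The initial term comes from the quantile coupling. For $a=0$ there is equality. Since $|b-a|=2(b-a)^+-(b-a)$, the measure $\nu$ satisfies all of Kruzhkov's inequalities.

\emph{Step 3: uniqueness.} We use the version of DiPerna's theorem \cite{DiP} in \cite{EGH}. For a $C^1$ flux, it states that a boundedly supported Young measure satisfying Kruzhkov's inequalities, with the initial term included, is the Dirac mass at the entropy solution. Thus $\nu_{t,x}=\delta_{\rho(t,x)}$.

By \eqref{oneblock} with $c=0$, the empirical measures converge to $\rho$ in $L^1(dt\times P_\w)$ against each $C_c$ test function, locally in time. Pass to a subsequence that converges for almost every $t$. The total masses also converge to $\int\rho_0=\int\rho(t,\cdot)$, so the convergence is weak.
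\end{proof}

\subsection{Changing the initial configuration}

We match two configurations by the filling scheme of Rost \cite{Ro}, also known as the particle--hole model; compare \cite{CRS}.

\begin{lem}\label{lem:match}
Suppose that $\eta^n$ and $\chi^n$ have the same profile. Then there are configurations $\zeta^n$, with at most one particle per site if $\alpha=\infty$, such that $\eta^n\ra\zeta^n$ and $E_\w\|\zeta^n-\chi^n\|_1=o(n^d)$.
\end{lem}

\begin{proof}
Put $(\eta-\chi)^+(x)$ unsettled particles and $(\chi-\eta)^+(x)$ holes at $x$. In each round every unsettled particle makes one step. Then as many as possible settle in the holes at their sites, ties being broken at random. We claim that the expected number of unsettled particles after $j$ rounds, divided by $n^d$, tends to $0$ as $n\to\infty$ and then $j\to\infty$.

This claim suffices. Run a slowly increasing number of rounds. If $\alpha=\infty$, continue to move particles from multiply occupied sites until there are none; this does not increase the excess over $\chi$. The two total masses differ by $o(n^d)$, so the lemma follows.

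To prove the claim, view $(V,p,\pi,A,\eta^n,\chi^n)$ from a uniform site of a box $\B_{Ln}$ much larger than the supports, and take a subsequential limit in law. The limit is shift invariant, and its environment has the original law. By \eqref{profile}, $\eta(0)-\chi(0)$ has conditional mean zero given the invariant $\sigma$-field. The expected excess after $j$ rounds is a continuous local function, and \eqref{UI} lets us pass to the limit in it. It remains to show that in the limiting system every particle eventually settles.

Let $\mathcal E$ be the invariant event that some hole is never filled. On $\mathcal E^c$, mass transport shows that the density of particles that settle equals the density of holes. This is the initial density of unsettled particles, so all of them settle.

On $\mathcal E$, each site is visited by unsettled particles only finitely often. Otherwise, by the conditional Borel--Cantelli lemma, the same would fail at its neighbours, hence throughout $V$, and every hole would be filled. Let $Y_i(x)$ be the number of never-settling particles whose $i$-th visit to $A$ is at $x$. Then $Y_i(0)\to0$ on $\mathcal E$. By mass transport, $\E[Y_i(0);\mathcal E]$ is the density on $\mathcal E$ of never-settling particles, for every $i$.

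It therefore suffices to show that the $Y_i(0)$ are uniformly integrable. Bound them by the corresponding counts $\bar Y_i(0)$ for all particles, with walks that ignore the holes. Split the particles according to whether the site $x$ of their first visit to $A$ satisfies $\bar Y_1(x)\le M\pi(x)$. Given $\w$ and $\bar Y_1$, the first group contributes to $\bar Y_i(0)$ a sum of independent Bernoulli variables. Its mean is at most $MM_0$, because $\pi\one_Ap_A\le\pi$. The second group contributes a variable of mean $\E[\bar Y_1(0);\bar Y_1(0)>M\pi(0)]$, which tends to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $\eta_0^n$ have profile $\rho_0$, and let $\chi_0^n$ be the locally stationary data with the same profile. Lemma \ref{lem:match} gives $\eta_0\ra\zeta_0$ and $\chi_0\ra\zeta_0'$, with $\zeta_0$ close to $\chi_0$ and $\zeta_0'$ close to $\eta_0$. By the basic coupling, $\emp(\zeta_t)$ and $\emp(\chi_t)$ have asymptotically the same law, and so do $\emp(\zeta_t')$ and $\emp(\eta_t)$.

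Work along a subsequence as in Proposition \ref{prop:ls}, and choose times of convergence $s<t<s'$. Lemma \ref{lem:stack} gives couplings with
\[
\eta_0\ra\eta_{nt}\ra\zeta_{ns'}\qquad\text{and}\qquad\chi_0\ra\chi_{ns}\ra\zeta'_{nt}.
\]
The first chain shows that $\emp(\eta_{nt})$ is tight, so \eqref{ahead} applies to both. For $f$ as in \eqref{ahead},
\[
\langle f,\rho(s,\cdot)\rangle-o(1)\le\langle f,\emp(\eta_{nt})\rangle\le\langle f,\rho(s',\cdot)\rangle+o(1)
\]
in probability. Let $s,s'\to t$, using the $L^1$-continuity of $\rho$. Every function in $C_c^2$ is a difference of two such $f$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler}]
The hypotheses of Theorem \ref{th:gen} are supplied by Theorem \ref{th:pi}, Section \ref{sec:H} and Appendix \ref{app:env}. If $\gamma<1$, then $\P(\pi(0)>t)=t^{-\gamma+o(1)}$. Lemma \ref{lem:R} and $1/\alpha<\gamma$ then give $\bar\rho(\vp)=\vp^{\gamma+o(1)}$ as $\vp\downarrow0$.
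\end{proof}

\section{The trap structure of the percolation cluster}\label{sec:perc}

Assumption \ref{perc} is in force. Here $\P$ is not conditioned on $0\in V$, and the walk is defined on finite clusters as well. Besides \eqref{gamma}, we use the following results, which hold conditionally on $0\in V$.
\begin{enumerate}
\item[(F1)] Almost surely $\ell(X_j)\to\infty$ \cite{Sz}.
\item[(F2)] For some $C_0$, the averaged probability of leaving $\{|\ell(x)|<L,\ |x|<L^{C_0}\}$ other than through $H_L$ is at most $Ce^{-cL}$ \cite[Section 1.5]{FH}.
\item[(F3)] If $\gamma<1$, then $\log T_L/\log L\to1/\gamma$ almost surely \cite[Section 1.2]{FH}.
\end{enumerate}
We also use that the diameter of a finite cluster has an exponential tail, and that half-spaces percolate above $p_c$ \cite[Chapters 7 and 8]{Gr}.

\subsection{Regeneration levels}

We need the regeneration structure of \cite{SZ,Sz} in the following form. Call $k\ge1$ a \emph{regeneration level} if $\ell(X_j)\to\infty$, $T_k=T_{k-1}+1$, and $\ell(X_j)\ge k$ for all $j\ge T_k$. The times $T_k$ at regeneration levels cut the path into \emph{blocks}, which lie in disjoint slabs. Let $\P'$ be $\P$ conditioned on the edge $\{-e_1,0\}$ being open. Put $\mathcal D=\{T_{-1}=\infty,\ \ell(X_j)\to\infty\}$ and $\hat\P=\P'(\cdot\mid\mathcal D)$.

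\begin{lem}\label{lem:regen}
On $\{0\in V\}$ there are infinitely many blocks. The path after the first block is independent of that block and has law $\hat\P$, and under $\hat\P$ the blocks are i.i.d. The diameters of the blocks have all moments. The same holds for two walks in independent environments, started in $H_0$ and cut at their common regeneration levels.
\end{lem}

\begin{proof}
By (F1), the Markov property at a lowest site of the path, and stationarity, we have $\P(\mathcal D)>0$. Opening one edge changes the quenched weight of a transient path by a positive factor, so $\P'(\mathcal D)>0$.

Apply (F2) in consecutive boxes of half-widths $L,2L,4L,\dots$, with a union bound over the entrance points. This gives $\P(0\in V,T_{-L}<\infty)\le Ce^{-cL}$. A further union bound over $X_{T_L}$, together with the bound on finite clusters, gives
\begin{equation}\label{back}
\P'(T_L<T_{-1}<\infty)\le Ce^{-cL}.
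\end{equation}

At time $T_{k-1}$ the edge ahead of the walk is unexplored, so the walk crosses it at once with conditional probability at least $c$. If it does, this open edge is the only explored edge touching $\{\ell\ge k\}$. The continuation then has law $\P'$ until it drops below level $k$. This proves the independence assertions.

Each such attempt produces a regeneration with probability at least $c$. After a failed attempt we try again at the next new level, and by \eqref{back} the number of levels used has an exponential tail. So the first regeneration level has an exponential tail, and (F2) gives all moments for the diameter.

Under $\hat\P$ the regeneration levels form an aperiodic renewal process with exponential tails. The common renewals of two independent such processes also have exponential tails \cite{Lin}. This gives the last assertion.
\end{proof}

By reflection symmetry the mean displacement in a block is parallel to $e_1$. Hence (H2) follows from the law of large numbers.

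\subsection{A second moment bound for the entrance measure}

Put
\[
a_k(x)=\sum_{y\in H_{\ell(x)-k}}P_\w^y\big(T_{\ell(x)}<\infty,\ X_{T_{\ell(x)}}=x\big).
\]
This depends only on the edges with an endpoint in $\{\ell<\ell(x)\}$. By mass transport, $\E a_k(0)=\P(T_k<\infty)$, which decreases to $\vartheta=\P(0\in V)$.

\begin{prop}\label{prop:L2}
For all $N$, $\ \sum_{k=1}^N\E\,a_k(0)^2\le CN$.
\end{prop}

\begin{proof}
Run two walks independently in the same environment, from $0$ and from $z\in H_0$. Say that they \emph{meet} at level $k$ if they both reach $H_k$ and first do so at the same site. Let $M_z$ be the number of meetings at levels $1,\dots,N$. By mass transport, the sum to be bounded equals $\sum_{z\in H_0}\E M_z$.

Say that two paths \emph{touch} if they contain equal or adjacent sites. Paths that do not touch depend on disjoint sets of edges. They therefore have the same averaged weight in a common environment as in two independent environments.

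\emph{Step 1: independent environments.} Take two independent paths with law $\hat\P$, and cut them at their common regeneration levels. Let $Z_i\in H_0$ be the difference of their displacements after $i$ blocks. It is a random walk, and each unit vector of $H_0$ is a possible step. Let $C_i\subset H_0$ be the set of initial offsets for which the two $i$-th blocks touch. Then $-Z_{i-1}\in C_i$, and the pairs $(C_i+Z_{i-1},Z_i-Z_{i-1})$ are i.i.d.

If the two paths touch, then they touch within one common block. Indeed, each path has only one site on the level preceding a regeneration level, and it crosses from there in the direction $e_1$. Define
\[
\tau(w)=\min\{i:w\in C_i\},\qquad S_N(w)=\E[\tau(w)\wedge N],\qquad U_N=\E|C_1\cup\dots\cup C_N| .
\]
Classify the points of the union by the last $C_i$ that contains them. With $\mathsf t(w)=\P(w\in C_1+Z_1)$, this gives
\begin{equation}\label{sausage}
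U_N=\sum_w\mathsf t(w)\sum_{i=1}^N\P(\tau(w)>N-i)=\sum_w\mathsf t(w)S_N(w).
\end{equation}
By Lemma \ref{lem:regen}, $\sum_w\mathsf t(w)(1+|w|)<\infty$.

Let $\mathsf T(w)$ be the hitting time of $0$ by $w+Z$, and let $\mathsf T^+$ be the return time of $Z$ to $0$. Then $\tau(w)\le1+\mathsf T(w)$, and $w\mapsto\E[\mathsf T(w)\wedge N]$ is subadditive. For a unit vector $w$, conditioning on the first step gives
\[
c\,\E[\mathsf T(w)\wedge N]\le\E[\mathsf T^+\wedge N]=\E|\{Z_0,\dots,Z_{N-1}\}|\le U_N .
\]
Hence $S_N(w)\le C(1+|w|)U_N$ for all $w$. So there is $K$, independent of $N$, such that the terms with $|w|>K$ make up at most half of \eqref{sausage}. Consequently there is $w_N$ with
\begin{equation}\label{wN}
|w_N|\le K,\qquad S_N(w_N)\ge cU_N .
\end{equation}
Since $U_N\to\infty$, we may take $N$ so large that $w_N\ne0$.

\emph{Step 2: the first meeting.} If $M_z\ge1$, then the paths stopped at $T_N$ touch. The probability of touching is the same in independent environments, because this is true of its complement. So $\sum_z\P(M_z\ge1)$ is at most the expected number of offsets for which two independent stopped paths touch.

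If both paths lie in infinite clusters, the first common block contributes at most $C$, and the next $N$ blocks contribute at most $U_N$. Suppose that one path lies in a finite cluster, of diameter $h$. If the other path is in an infinite cluster, only its first $h+2$ blocks can touch it. By the moment bounds, the cases with a finite cluster contribute at most $C$. Thus
\begin{equation}\label{first}
\sum_z\P(M_z\ge1)\le CU_N .
\end{equation}

\emph{Step 3: the later meetings.} Suppose that the walks meet at $x\in H_k$, and condition on both paths up to $T_k$. All edges within $\{\ell\ge k\}$ are unexplored. With probability at least $c$, the second walk now moves inside $H_k$ to $x+w_N$, and then each walk makes two steps in the direction $e_1$.

At that point the only explored edges touching $\{\ell\ge k+2\}$ are the two open edges just crossed. So continuations that stay in this half-space and do not touch have the weight given by $\P'\otimes\P'$. Let $\Delta$ be the number of levels until the next meeting. We obtain $\P(\Delta>j\mid\text{past})\ge c\,\P(\tau(w_N)>j)$ for all $j\ge0$, and so, by \eqref{wN},
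\[
\E[\Delta\wedge N\mid\text{past}]\ge cU_N .
\]
The sum of $\Delta\wedge N$ over the meetings at levels $1,\dots,N$ is at most $2N\one\{M_z\ge1\}$. Therefore $cU_N\E M_z\le2N\P(M_z\ge1)$. Sum over $z$ and use \eqref{first}.
\end{proof}

The averages $N^{-1}\sum_{k\le N}a_k(0)$ are bounded in $L^2$. Let $a(0)$ be a weak limit, and let $a$ be the corresponding stationary field. Then $\E a(0)=\vartheta$. The variable $a(x)$ depends only on the edges with an endpoint in $\{\ell<\ell(x)\}$, and $a$ commutes with the reflections that fix $e_1$.

The map that takes $a_k$ to $a_{k+1}$ is a linear $L^1$-contraction, so $a$ is a fixed point of it. By iteration,
\begin{equation}\label{fixed}
a(x)=\sum_{y\in H_k}a(y)P_\w^y(X_{T_{\ell(x)}}=x)\qquad\text{for }k\le\ell(x).
\end{equation}
In particular $a=0$ off $V$. Define
\begin{equation}\label{pidef}
\pi(x)=\sum_{y\in H_k\cap V}a(y)G(y,x),\qquad k\le\ell(x).
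\end{equation}
By \eqref{fixed} this does not depend on $k$. Taking $k<\ell(x)$ shows that $\pi p=\pi$. Since $a\not\equiv0$, the field $\pi$ is positive on $V$. We show next that it is finite.

\subsection{The depth of a trap and the flux into it}

For $h\ge1$ let $\mathcal F_h$ be the event that the cluster of $0$ within $\{\ell\ge-h\}$ is finite and meets $H_{-h}$. Let $\mathcal F_0$ be the sure event. The event $\mathcal F_h$ depends only on the edges inside this half-space. It is therefore independent of all $a(y)$ and $a_k(y)$ with $y\in H_{-h}$.

For $h\ge1$ we have $\mathcal F_h\cap\{0\in V\}=\{0\in V,\ \BK>h\}$. Given $\mathcal F_h$, the cluster is joined to infinity through the opposite half-space with probability at least $c$. Hence \eqref{gamma} gives
\begin{equation}\label{Fh}
\P(\mathcal F_h)=e^{-2\lambda\gamma h+o(h)}.
\end{equation}

For $0\in V$, let $\mathsf r$ be the least $r\ge1$ such that the walk from $0$ returns to $0$ after leaving $\B_r$ with quenched probability at most $1/2$. All returns occur in the first block, so $\mathsf r$ has all moments. Let $G_{\B_{\mathsf r}}$ be the Green function killed on leaving $\B_{\mathsf r}$. Bounding the effective resistance by the resistance of one path in $\{\ell\ge-\BK\}$ gives
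\begin{equation}\label{green}
G(0,0)\le2G_{\B_{\mathsf r}}(0,0)\le C\mathsf r^de^{2\lambda\BK}.
\end{equation}

\begin{lem}\label{lem:trap}
Let $0\le s<\gamma$ and $1\le\beta<2$. Suppose that, for every $h\ge0$, the variable $Y\ge0$ satisfies
\[
Y\le\sum_{y:\,\ell(y)\ge-h}f_h(y)P_\w^y(T_{\{0\}}<\infty)\qquad\text{on }\{0\in V\},
\]
where each $f_h(y)\ge0$ is independent of $\mathcal F_h$ and $\|f_h(y)\|_2\le1$. Then
\[
\E[\one_V(0)Y^\beta G(0,0)^s]\le C(\beta,s).
\]
\end{lem}

\begin{proof}
Fix $\beta'\in(\beta,2)$ and $\e>0$. We estimate the $L^{\beta'}$ norm of the sum on $\mathcal F_h\cap\{0\in V\}$. By independence, each term with $|y|\le e^{\e h}$ has norm at most $\P(\mathcal F_h)^{1/\beta'}$.

A walk from $y\in V$ with $\ell(y)\ge-h$ can visit $0$ only within its first $h+1$ blocks. This has averaged probability at most $C_m(h+1)^{m+1}|y|^{-m}$ for every $m$. By H\"older's inequality, the terms with $|y|>e^{\e h}$ have a total norm that decays faster than any exponential in $h$. So the whole sum has norm at most $e^{-2\lambda\gamma h/\beta'+o(h)}$.

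Both $\{\BK=0\}\subset\mathcal F_0$ and $\{\BK=h+1\}\subset\mathcal F_h$ hold on $\{0\in V\}$. Using \eqref{green}, H\"older's inequality and the moments of $\mathsf r$, we get
\[
\E[\one_V(0)Y^\beta G(0,0)^s]\le C\sum_{h\ge0}e^{2\lambda sh}e^{-2\lambda\gamma h\beta/\beta'+o(h)}.
\]
The series converges when $\beta'$ is close enough to $\beta$.
\end{proof}

The lemma applies to $Y=1$. By \eqref{pidef} it also applies to a constant multiple of $b=\pi(0)/G(0,0)$. Thus $\E b<\infty$, and $\E\pi(0)^s<\infty$ for $s<\min(\gamma,2)$.

For the lower bound on the tail, work on $\mathcal F_h$, $h\ge1$. There the numbers $v(y)=P_\w^0(X_{T_{-h}}=y)$, $y\in H_{-h}$, sum to one. They depend only on the edges inside $\{\ell\ge-h\}$. By reversibility,
\[
G(y,0)=\frac{\mathsf c(0)}{\mathsf c(y)}G(0,y)\ge ce^{2\lambda h}v(y),
\qquad\text{so}\qquad
\pi(0)\ge ce^{2\lambda h}\sum_yv(y)a(y).
\]
Given the edges inside the half-space, the last sum has mean $\vartheta$ and second moment at most $\E a(0)^2$. The Paley--Zygmund inequality gives $\P(\pi(0)\ge ce^{2\lambda h})\ge c\,\P(\mathcal F_h)$. With \eqref{Fh}, this proves the lower bound in Theorem \ref{th:pi}.

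\subsection{The induced walk and uniqueness}\label{sec:H}

We now verify (H1). Choose $M_0$ so that $A$ is nonempty, and let $G_A$ be the Green function killed on $A$. Let $0\in V\setminus A$. An excursion from $0$ visits $y$ at most $\pi(y)/\pi(0)$ times on average. It leaves $\B_{\mathsf r}$ with probability at most $2/G(0,0)$, by \eqref{green}. Hence
\[
\frac{\pi(0)}{G_A(0,0)}\le\pi(0)\Big(\frac2{G(0,0)}+\sum_{y\in A\cap\B_{\mathsf r}}\frac{\pi(y)}{\pi(0)}\Big)\le2b+CM_0\mathsf r^d,
\]
which is integrable. Invariance of $\pi$ gives
\[
\sum_{x\in A}\pi(x)P_\w^x(T_{\{0\}}<T_A^+)\le\frac{\pi(0)}{G_A(0,0)}.
\]
By mass transport, the number of distinct sites in an excursion from $A$ is integrable with respect to $\one_A(0)\pi(0)\P$. This proves the return property and the integrability in (H1).

Under this finite measure the increments of the walk induced on $A$ are stationary, and their sums tend to $+\infty$ in the direction $e_1$. By Kesten's lemma \cite{K75}, their mean in this direction is positive. The other components of the mean vanish by reflection symmetry. Multiplying $\pi$ and $M_0$ by a constant gives (H1).

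It remains to prove uniqueness. Let $\pi'$ be another such field, let $t>0$, and put $\mu=\pi\wedge t\pi'$. Then $\mu=\mu p+\delta$ with $\delta\ge0$. Iterating this equation gives, for $y\in A$,
\[
\mu(y)\ge\sum_{x\in A}\mu(x)p_A(x,y)+\sum_z\delta(z)P_\w^z(X_{T_A}=y).
\]
Since $\mu$ is bounded on $A$, mass transport forces $\delta=0$. So $\pi-\mu\ge0$ is invariant, and it is either zero everywhere or positive everywhere on $V$. This holds for all rational $t$, so $\pi/\pi'$ is constant on $V$. The constant is deterministic by ergodicity. Theorem \ref{th:pi} is proved. \qed

\section{The time scale of the trapped system on the percolation cluster}\label{sec:slow}

We prove Theorem \ref{th:slow}. Put
\[
B_n(x)=\sum_{y\in V,\ |y-x|\le n}P_\w^y(T_{\{x\}}<\infty).
\]
Decompose the walks that start below $H_{-h}$ at their entrance into $H_{-h}$. This gives
\[
B_n(0)\le\sum_{y\in H_{-h}}\Big(\sum_{k=0}^na_k(y)\Big)P_\w^y(T_{\{0\}}<\infty)+\sum_{\ell(y)>-h}P_\w^y(T_{\{0\}}<\infty).
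\]
Proposition \ref{prop:L2} gives $\|\sum_{k\le n}a_k(y)\|_2\le Cn$. So Lemma \ref{lem:trap} yields
\begin{equation}\label{star}
\E\big[\one_V(0)(1+B_n(0))^\beta G(0,0)^s\big]\le Cn^\beta\qquad(0\le\beta<2,\ 0\le s<\gamma).
\end{equation}
The range $\beta<1$ follows from the case $\beta=1$ applied to $1+B_n(0)/n$.

Label the particles and give each its own infinite walk, as in Section \ref{sec:couple}. Let $N(x)$ be the number of these walks that visit $x$. Given $\w$ and $\eta_0^n$, it is a sum of independent Bernoulli variables. For $x$ in a box of side $O(n)$, its mean is at most $CB(x)$, where $B=B_{Cn}$. Hence $E_\w N(x)^m\le C_m(1+B(x))^m$ for every $m>0$.

\subsection{The system has left by time $n^{\mathsf z+\e}$}

Let $t=n^{\mathsf z+\e}$ and $s<\gamma$. The expected total number of steps from $x$ satisfies
\[
E_\w\int_0^\infty g(\eta_u(x))\,du\le CB(x)G(x,x).
\]
Since $\alpha s<1$, we have $\eta_u(x)\le N(x)^{1-\alpha s}g(\eta_u(x))^s$. The inequalities of Jensen and H\"older give
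\[
\frac1t\int_0^tE_\w\eta_u(x)\,du\le C(1+B(x))^{1-\alpha s}\Big(\frac{B(x)G(x,x)}t\Big)^s .
\]
Apply \eqref{star} with $\beta=1+(1-\alpha)s\in(0,2)$. The expected time-averaged number of particles in any box $\B_{L'n}$ is at most
\[
Cn^{d+\beta}t^{-s}=Cn^{d+1-s/\gamma-s\e},
\]
which is $o(n^d)$ for $s$ close to $\gamma$. By \eqref{straight}, all but $o(n^d)$ of the particles found in a given box at time $t$ have spent all of $[0,t]$ in a fixed larger box. This proves the second assertion.

\subsection{The system has not moved by time $n^{\mathsf z-\e}$}

We first record a property of one walk. Let $\tau_i$ be the durations of its blocks. By (F3), $\sum_{i\le j}\tau_i=j^{1/\gamma+o(1)}$ almost surely. The second Borel--Cantelli lemma then gives $\E\tau_2^s<\infty$ for $s<\gamma$. Use
\[
\sum_{i\le j}\tau_i\le\big(\max_{i\le j}\tau_i\big)^{1-s}\sum_{i\le j}\tau_i^s
\]
and let $s\uparrow\gamma$. This shows that $\max_{i\le j}\tau_i\ge j^{1/\gamma-o(1)}$. Each of these blocks contains $j^{o(1)}$ sites. Therefore, for fixed $\delta,\delta_0>0$ and with averaged probability tending to one, the walk makes at least $n^{1/\gamma-\delta}$ steps from some one site before moving a distance $\delta_0n$.

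Call a site $x\in V\cap\B_{(L+\delta_0)n}$ \emph{deep} if $G(x,x)\ge n^{1/\gamma-2\delta}$. The number of visits to $x$ is dominated by a geometric variable of mean $G(x,x)$. By a union bound, the site found above is deep with probability tending to one.

By \eqref{star} with $s$ close to $\gamma$,
\[
\P(x\text{ is deep})\le Cn^{-1+3\delta},\qquad\E[N(x)^{3/2};\ x\text{ is deep}]\le Cn^{1/2+3\delta}.
\]
The second bound shows that the expected number of walks visiting a deep site with $N(x)>n^{1+8\delta}$ is at most $Cn^{d-\delta}$. We discard these particles from the count.

Let $t=n^{\mathsf z-\e}$. Consider the steps made by time $t$ from deep sites, at moments when the site holds at most $n^{1+8\delta}$ particles. Their expected number is at most
\[
Cn^{d-1+3\delta}\,t\,n^{\alpha(1+8\delta)}=Cn^{d+1/\gamma-\e+(3+8\alpha)\delta}.
\]
Apart from an expected number $o(n^d)$, every particle that has moved a distance $\delta_0n$ accounts for at least $n^{1/\gamma-\delta}$ of these steps. The expected number of such particles is therefore at most $Cn^{d-\e+(4+8\alpha)\delta}+o(n^d)$. This is $o(n^d)$ for small $\delta$. Since $\delta_0$ is arbitrary, the first assertion follows. \qed

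\section{Proof of the hydrodynamic limit for the trapped system on $\Z$}\label{sec:one}

We prove Theorem \ref{th:one}, starting with a description of the environment. Fix $s\in(0,\gamma\wedge1)$, and note that $(\vp_n\pi(x))^{1/\alpha}=N\sigma_n(\{x/n\})$.

\begin{lem}\label{lem:env}
Every subsequence has a further subsequence along which environments $\w^n$, each with the law of $\w$, can be coupled so that the following hold almost surely.
\begin{enumerate}
\item[(E1)] $\sigma_n\to\sigma=\sum_ky_k\delta_{x_k}$ vaguely, where $\sigma$ is the increment measure of an $\alpha\gamma$-stable subordinator.
\item[(E2)] For each $k$ there are sites $x_k^n$ with $x_k^n/n\to x_k$. For every $j\in\Z$, the variable $\w^n_{x_k^n+j}$ has a limit in $(0,1)$, and $\sigma_n(\{(x_k^n+j)/n\})\to y_{k,j}>0$. Moreover, $\sum_jy_{k,j}=y_k$.
\item[(E3)] For all $L,\delta>0$, $\ \max_{|x|\le Ln}P_{\w^n}^{x+\lceil\delta n\rceil}(T_x<\infty)\to0$.
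\item[(E4)] For all $L$, $\ N^{-1}\sum_{|x|\le Ln}(\vp_n\pi(x))^s\to0$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:env}. Fix such a sequence of environments. It suffices to show that $\mu_t^n\to S_t\mu_0$ in quenched probability, for each $t$.

\subsection{Initial configurations carried by the traps}

We first consider the data in (ii), together with the data that put $Nm_k+o(N)$ particles at $x_k^n$ for finitely many $k$. As in Section \ref{sec:euler}, we work in a very large finite set. Let $\xi^c$ now denote the stationary system with reservoir $c\vp_n$.

Lemma \ref{lem:R} gives $R(z)\le C(z^{1/\alpha}+z^s)$. So by (E4), the expected mass of $\xi^c/N$ on a set $I\subset\B_{Ln}$ is at most $C\sigma_n(I/n)+o(1)$. The same lemma gives $\xi^c(x_k^n+j)/N\to c^{1/\alpha}y_{k,j}$. For a large $\bar c$ we can thus arrange that $\eta\le\xi^{\bar c}$ at all times, with probability tending to one. We work on this event.

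Use macroscopic time, and put
\begin{gather*}
m^n_{k,j}(t)=\frac{\eta_{t\,t_n}(x_k^n+j)}N,\qquad m_k^n=\sum_{|j|\le\sqrt n}m_{k,j}^n,\\
F_k^n(t)=\frac1N\sum_{x\le x_k^n+\sqrt n}\eta_{t\,t_n}(x),\qquad u_k^n(t)=\frac{g(\eta_{t\,t_n}(x_k^n))}{\vp_n\pi(x_k^n)} .
\end{gather*}
By domination, finitely many of the $m_{k,j}^n(t)$ carry all but an arbitrarily small part of the expected mass in any bounded macroscopic interval, uniformly in $t$. Also $E_\w(u_k^n(t)-\bar c)^+\to0$ uniformly in $t$.

\emph{Step 1: each trap is in equilibrium.} We claim that, for every $T$,
\begin{equation}\label{inner}
\int_0^T\big|u_k^n(t)-(m_k^n(t)/y_k)^\alpha\big|\,dt\to0\quad\text{in probability}.
\end{equation}
Fix adjacent indices $j,j'$ and numbers $c,\delta>0$. Consider the times at which
\[
m_{k,j}^n/y_{k,j}>c^{1/\alpha}+\delta\qquad\text{and}\qquad m_{k,j'}^n/y_{k,j'}<c^{1/\alpha}-\delta .
\]
At all but a negligible set of these times, $\eta-\xi^c$ is at least $c'N$ at the first site and negative at the second. By (E2), the sum $\sum(\eta-\xi^c)^+$ then decreases at a rate at least $c'N^\alpha$. Its total decrease is $O(N)$, whereas $t_nN^\alpha=Nn^{1/\gamma}$. So the expected Lebesgue measure of these times tends to zero.

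Using a fine grid of values of $c$, we see that the ratios $m_{k,j}^n/y_{k,j}$ for different $j$ agree asymptotically in $L^1([0,T])$. Domination and $\sum_jy_{k,j}=y_k$ now give \eqref{inner}.

\emph{Step 2: the flux out of a trap.} Let $x=x_k^n$ and $f(y)=P_\w^y(T_x<\infty)$. Since $G(x,x)=\pi(x)$, we have $pf-f=-\one_{\{x\}}/\pi(x)$. As $\vp_nt_n=N$,
\[
N^{-1}\langle f,\eta_{t\,t_n}-\eta_0\rangle+\int_0^tu_k^n(t')\,dt'
\]
is a martingale. Along the walk of each particle, $f$ is a supermartingale with values in $[0,1]$. The expected sum of its squared increments is therefore at most $3$, and the martingale above has variance $O(1/N)$.

The function $f$ equals $1$ to the left of $x$. For fixed $j>0$, the escape probability $1/\pi(x)$ is at least $\w_x\cdots\w_{x+j-1}(1-f(x+j))$, so $f(x+j)\to1$ by (E2). Beyond $x+\delta n$ it tends to $0$ by (E3). The mass in $(x+j,x+\delta n]$ is small when $j$ is large and $\delta$ is small. Hence, for each $t$,
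\begin{equation}\label{flux}
F_k^n(t)=\mu_0((-\infty,x_k])-\int_0^tu_k^n(t')\,dt'+o(1)\quad\text{in probability}.
\end{equation}

\emph{Step 3: the limit.} The integrals in \eqref{flux} are tight in $C([0,T])$, with Lipschitz limits. Pass to a subsequence along which they converge for all $k$, almost surely after a Skorokhod coupling. By \eqref{flux}, $F_k^n(t)$ converges in probability for each $t$ to a function $F_k(t)$ that is continuous in $t$.

Domination gives
\[
0\le F_k(t)-F_i(t)\le\bar c^{1/\alpha}\sigma((x_i,x_k])\qquad\text{for }x_i<x_k ,
\]
and (E3) gives $F_k=0$ to the left of the support of $\mu_0$. So $F_k(t)=\mu_t((-\infty,x_k])$ for a measure $\mu_t=\sum_km_k(t)\delta_{x_k}\le\bar c^{1/\alpha}\sigma$. Letting $x_i\uparrow x_k$ and using domination once more, we find that $m_k^n(t)\to m_k(t)$ in probability.

Now \eqref{inner} and \eqref{flux} show that $\mu_t$ solves \eqref{trap}. By Proposition \ref{prop:eq} it equals $S_t\mu_0$. This proves the theorem for these data, and in particular in case (ii).

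\subsection{Non-atomic initial measures}

In case (i), fix $\e>0$. Choose finitely many atoms of $\sigma$ that enclose $[-L,L]$ and cut it into pieces of $\mu_0$-mass at most $\e$. Obtain $\zeta_0^+$ from $\eta_0^n$ by moving each particle to the nearest of the corresponding sites $x_k^n$ on its right. Obtain $\zeta_0^-$ in the same way, using the nearest site on its left.

Every walk hits every site to its right, so $\zeta_0^-\ra\eta_0\ra\zeta_0^+$. The previous subsection applies to $\zeta^\pm$. Their limiting initial distribution functions differ from that of $\mu_0$ by at most $\e$, and by Proposition \ref{prop:eq} this remains true at time $t$.

Write $F^n_t$ and $F_t^{n,\pm}$ for the distribution functions of the three rescaled systems. Lemma \ref{lem:stack} and (E3) give couplings in which
\[
F_t^{n,+}(x-\delta)-o(1)\le F_t^n(x)\le F_t^{n,-}(x+\delta)+o(1)
\]
in probability. Let $n\to\infty$ and then $\delta,\e\to0$. We obtain convergence at every continuity point of the distribution function of $S_t\mu_0$. \qed

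\appendix

\section{The nonlinear directed trap equation}\label{app:eq}

Write $\|\mu-\mu'\|=\sup_x|(\mu-\mu')((-\infty,x])|$.

\begin{prop}\label{prop:eq}
Let $\mu_0\le C\sigma$ have compact support. Then \eqref{trap} has a unique solution $S_t\mu_0$ with $\sup_{k,t}u_k(t)<\infty$. Any two such solutions satisfy
\[
\|S_t\mu_0-S_t\mu_0'\|\le\|\mu_0-\mu_0'\|.
\]
Consequently $S_t$ has a unique continuous extension to the closure of these initial measures. The closure contains every finite non-atomic measure with compact support.
\end{prop}

\begin{proof}
For existence, keep only the atoms with $y_k\ge\e$. Then \eqref{trap} becomes the triangular system $m_k'=u_{k^-}-u_k$, where $k^-$ is the preceding atom. It preserves the bounds $0\le u_k\le C^\alpha$. Thus the $m_k$ are uniformly Lipschitz and $m_k\le Cy_k$. The Arzel\`a--Ascoli theorem and dominated convergence give a solution as $\e\to0$.

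Now take two solutions with bounded $u$. Their $m_k$ are continuous in $t$, by \eqref{trap} and the density of the atoms. Put
\[
D(t,x)=(\mu_t-\mu_t')((-\infty,x]),\qquad M(x)=\|\mu_0-\mu_0'\|\vee\sup_{t\le T}D(t,x).
\]
Then $|M(b)-M(a)|\le C\sigma((a,b])$. Since $\sigma$ is purely atomic, $M$ changes only by jumps at the $x_k$.

If $D(t,x_k)>M(x_k-)$, then $m_k(t)>m_k'(t)$, and so $\partial_tD(t,x_k)=u_k'-u_k<0$. Since $D(0,x_k)\le M(x_k-)$, this never happens. Thus every jump of $M$ is nonpositive. Far to the left both solutions vanish, so $M\equiv\|\mu_0-\mu_0'\|$. Exchanging the two solutions proves the contraction, and hence uniqueness.

Finally, since the atoms are dense, a non-atomic measure is a limit in $\|\cdot\|$ of measures carried by finitely many of them.
\end{proof}

\section{The one-dimensional environment}\label{app:env}

Assumption \ref{oned} is in force. Recall that $s\in(0,\gamma\wedge1)$, so that $\E\varrho_0^s<1$ and $\E W_0^s<\infty$.

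\subsection{The conditions (H1) and (H2)}

The usual formula for hitting probabilities gives $P_\w^{x+k}(T_x<\infty)\le\varrho_{x+1}\cdots\varrho_{x+k-1}W_{x+k}$. Hence
\begin{equation}\label{back1}
\E P_\w^{x+k}(T_x<\infty)\le Ce^{-ck}.
\end{equation}
This gives (H2), by the Borel--Cantelli lemma. It also shows that (E3) holds in probability.

The walk induced on $A$ jumps at most to a neighbouring point of $A$. By Kac's lemma, $\E[\one_A(0)\,\mathrm{gap}]=1$ for the gap on either side of $0$. This gives the integrability in (H1). From \eqref{pi1},
\begin{equation}\label{unit}
\pi(x)\w_x-\pi(x+1)(1-\w_{x+1})=1 .
\end{equation}
So the net flux $\pi(x)p_A(x,x')-\pi(x')p_A(x',x)$ between consecutive points $x<x'$ of $A$ is also $1$. By mass transport, $\E[\pi(0)D(0)]=\E[\one_A(0)\,\mathrm{gap}]=1$.

\subsection{Proof of Lemma \ref{lem:env}}

Let $Z\ge0$ be independent of $W_j$, with $\E Z^\gamma<\infty$. Kesten's tail estimate and dominated convergence show that $t^\gamma\P(Z(1+W_j)>t)$ is at most $C\E Z^\gamma$, and that it converges to a constant multiple of $\E Z^\gamma$.

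The vector $(\pi(0),\dots,\pi(j))$ has the form $(1+W_{j+1})Z+Z'$. Here $Z$ and $Z'$ are functions of $\varrho_0,\dots,\varrho_j$ with finite moments of order $\gamma$. It follows that the sequence $\pi$ is jointly regularly varying with index $\gamma$. It also follows that each $\w_j$ is tight in $(0,1)$ conditionally on $\pi(0)>t$.

Next, write $W_{-k}=W'+\Pi W_0$, where $\Pi=\varrho_{-k}\cdots\varrho_{-1}$ and $W'\le W_{-k}$ are independent of $W_0$. Markov's inequality of order $s$ gives
\[
\P(\Pi W_0>t/2,\ W_0>t)\le C\,\E\Pi^s\ \E[(W_0/t)^s;\ W_0>t]\le Ce^{-ck}t^{-\gamma}.
\]
Together with \eqref{pi1}, this yields
\begin{equation}\label{anti}
\P(\pi(0)>t,\ \pi(k)>t)\le Ct^{-\gamma}\big(t^{-\gamma}+e^{-c|k|}\big).
\end{equation}

We apply \cite[Theorem 3.4]{BKS} to the positive sequence $\pi(x)^{1/\alpha}$, which has index $\alpha\gamma<1$. That theorem gives $M_1$-convergence of the normalized partial sums of a stationary, positive, jointly regularly varying sequence to a stable L\'evy process, under two conditions on blocks of length $r_n=o(n)$. The first is that, given an exceedance at $0$, another one at a distance between $m$ and $r_n$ is unlikely for large $m$. With $r_n=\lfloor\sqrt n\rfloor$ this follows from \eqref{anti}. The second is that the Laplace functional of the exceedances factorizes asymptotically over the blocks. To see this, truncate each $W_x$ after $(\log n)^2$ terms, at a superpolynomially small cost, and remove that many sites, plus two, from the end of each block.

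By Kesten's estimate,
\begin{equation}\label{small}
\E\,\sigma_n\big(\{x/n:\ |x|\le Ln,\ \pi(x)\le\e n^{1/\gamma}\}\big)\le C_L\e^{1/\alpha-\gamma}.
\end{equation}
So no centering is needed, and the limit is a stable subordinator without drift. This gives (E1) in law.

For fixed $\e$ and $L$, the number of sites in $\B_{Ln}$ with $\pi(x)>\e n^{1/\gamma}$ is tight. Their rescaled values of $\pi$ and their local environments are tight as well. By \eqref{anti}, the probability that two of them lie at a distance between $K$ and $\delta n$ is at most $C_{\e,L}(\delta+e^{-cK})$. Pass to a subsequence along which all these data converge jointly with $\sigma_n$, for countably many $\e$ and $L$, and apply Skorokhod's theorem. The large sites then form clusters of bounded diameter with distinct limiting positions. By \eqref{small}, they exhaust $\sigma$ as $\e\to0$. By \eqref{unit}, the ratios of $\pi$ at neighbouring sites of a cluster have positive limits. This proves (E2).

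Finally, since $N\ge n$ and $\alpha s<1$, the sum in (E4) has expectation at most
\[
Cn^{1-s/\gamma}N^{\alpha s-1}\le Cn^{-s(1/\gamma-\alpha)}\to0 .
\]
Along a further subsequence, (E3) and (E4) hold almost surely. \qed

\end{document}
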